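\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.95in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pLap}{(-\Delta_p)^s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title[Failure of the Gidas--Ni--Nirenberg theorem]{Nonradial positive solutions and the failure of the Gidas--Ni--Nirenberg theorem for the fractional $p$-Laplacian}
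\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $N\ge2$ and $p>2$. For every sufficiently small $s>0$, we construct a positive Lipschitz function $f\in C^1(\R)$ such that
\[
\pLap u=f(u)\ \text{ in }B_1,\qquad u=0\ \text{ in }\R^N\setminus B_1
\]
has a positive continuous weak solution which is not radially symmetric. We also obtain a nonradial positive finite-energy solution in $\R^N$, for a nonlinearity with $f(0)=0$ and $f'(0)<0$. Thus the symmetry theorem of Xu and Yang (2026) for $1<p\le2$ does not extend to any $p>2$, and the $C^1$ hypothesis on the solution in the theorem of Biswas, Roy, and Sen (2026) cannot be removed. Our solutions are locally H\"older continuous with exponent $\frac{sp}{p-2}$, and with no larger exponent. They consist of infinitely many generations of bumps, in which the force acting on each bump is balanced by smaller bumps placed near its top.
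\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and motivation}
Gidas, Ni, and Nirenberg \cite{GNN79} proved that positive solutions of $-\Delta u=f(u)$ in a ball, with zero boundary values, are radially symmetric whenever $f$ is locally Lipschitz. We study this statement for the fractional $p$-Laplacian
\begin{equation}\label{eq:op}
\pLap u(x):=\operatorname{P.V.}\int_{\R^N}\frac{J(u(x)-u(y))}{|x-y|^{N+sp}}\dd y,\qquad J(t):=|t|^{p-2}t .
\end{equation}
Let $\Omega$ be the unit ball $B_1$ or the whole space. We consider
\begin{equation}\label{eq:P}
\pLap u=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^N\setminus\Omega .
\end{equation}
By a weak solution we mean a bounded function $u\in W^{s,p}(\R^N)$, positive in $\Omega$ and zero elsewhere, such that
\begin{equation}\label{eq:weak}
\frac12\iint_{\R^{2N}}\frac{J(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+sp}}\dd x\dd y=\int_\Omega f(u)\varphi\dd x\quad\text{for all }\varphi\in C_c^\infty(\Omega).
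\end{equation}

The method of moving planes needs the operator to dominate $f'$ on small sets. This can fail when $sp<p-2$. In that range the linearization of \eqref{eq:op} at a Lipschitz function has an integrable kernel, so it is an operator of order zero. The question is whether this is only a limitation of the method. We show that symmetry itself can be lost.

\subsection{Previous works}
For the local $p$-Laplacian in a ball, symmetry was proved by Damascelli and Pacella \cite{DP98} when $1<p<2$, and by Damascelli and Sciunzi \cite{DS04} when $p>2$ and $f$ is positive. If $p>2$ and $f$ changes sign, there are nonradial positive solutions, see \cite{KS90,Bro00}. They are obtained by moving a bump on a plateau. This construction depends on locality, since for a nonlocal operator the bump is attracted to the centre.

For $p=2$ and $s\in(0,1)$, symmetry is known from \cite{FW14,JW16}. Chen and Li \cite{CL18} developed a direct method of moving planes for $C^{1,1}_{\rm loc}$ solutions of fractional $p$-Laplace equations. They treat powers in the ball, and decaying solutions in $\R^N$ when $f'\le0$ near zero.

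Three recent works lower the required regularity. Xu and Yang \cite{XY26} proved that all bounded positive weak solutions in the ball are radial when $0<s<1$, $1<p\le2$, and $f$ is locally Lipschitz with $f(0)\ge0$. Related results were obtained independently by Ye and Zhang \cite{YZ26}. For $p>2$ and the same nonlinearities, Biswas, Roy, and Sen \cite{BRS26} proved symmetry of $C^1$ solutions. Building on \cite{GJS25}, they verified the $C^1$ hypothesis when $sp>p-2$. These results leave open the case of weak solutions with $p>2$ and small $s$.

One might hope to settle this case by regularity theory. For Lipschitz $f$, the expected interior H\"older exponent is $\min\{1,\frac{sp}{p-2}\}$, see the discussion in \cite{BRS26} and the references there. For $f=0$ this threshold has been passed, and $C^{1,\alpha}$ regularity for all $s$ and $p$ is proved in \cite{Full26}. Our examples show that no such improvement holds for \eqref{eq:P}.

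\subsection{Main results}
Our first result is a counterexample in the ball.

\begin{theorem}\label{thm:A}
Let $N\ge2$ and $p>2$. There is $s_0=s_0(N,p)>0$ with the following property. For every $s\in(0,s_0)$ there is a positive Lipschitz function $f\in C^1(\R)$ such that \eqref{eq:P} with $\Omega=B_1$ has a weak solution $u\in C(\R^N)$ which is not radially symmetric.
\end{theorem}

Our second result concerns the whole space.

\begin{theorem}\label{thm:B}
Let $N\ge2$, $p>2$ and $s\in(0,s_0)$. There is a Lipschitz function $f\in C^1(\R)$, with $f(t)=-t$ near $t=0$, such that \eqref{eq:P} with $\Omega=\R^N$ has a continuous weak solution which tends to zero at infinity and is not radially symmetric about any point.
\end{theorem}

Our last result gives the exact regularity of these solutions.

\begin{theorem}\label{thm:C}
The solutions constructed for Theorems~\ref{thm:A} and \ref{thm:B} belong to $C^{0,\alpha}_{\rm loc}(\Omega)$ for $\alpha=\frac{sp}{p-2}$, and for no larger $\alpha$. At every point of $\Omega$, the integral \eqref{eq:op} converges absolutely and the equation holds.
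\end{theorem}

\begin{remark}
(a) By \cite{XY26} and Theorem~\ref{thm:A}, the Gidas--Ni--Nirenberg theorem for weak solutions in the ball, with $f$ locally Lipschitz and $f(0)\ge0$, holds for all $s\in(0,1)$ if and only if $p\le2$. Our $f$ is positive, so by \cite{DS04} the example has no local analogue.

(b) We do not determine the best $s_0$. Also, $f$ is designed for the construction, and we make no claim about power nonlinearities.
\end{remark}

\subsection{Strategies for the construction}
We place a small bump on a radial solution, slightly away from its maximum. The bump is attracted to the maximum, and this force prevents us from correcting the configuration to a solution. We cancel the force by placing many smaller bumps near the top of the first one. Each of them feels a force in turn, which we cancel by a third generation. After $n$ generations, only the last one is out of balance. When $sp$ is small, the error that it produces tends to zero uniformly as $n\to\infty$.

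\smallskip
\noindent\textbf{Roadmap for the proof:} The argument has three parts.
\begin{enumerate}
\item[(1)] \emph{The model bump.} A small bump feels the larger structure mainly through an affine change of the nonlinearity. All bumps of one generation must share the same $f$, so two coefficients have to be controlled. The position of the bump controls the constant term. We design the profile so that errors in the slope are contracted from one generation to the next.
\item[(2)] \emph{Gluing.} We add one generation at a time, and solve the equation up to $N$ Lagrange multipliers for each bump.
\item[(3)] \emph{Balancing.} We compute the multipliers of a bump in terms of the positions of its children. A topological argument makes them vanish.
\end{enumerate}
Parts (2) and (3) form a Lyapunov--Schmidt reduction in the tradition of \cite{FlW86}. See \cite{ADGW} for a nonlocal gluing with infinitely many scales. The idea of passing an error to ever finer scales is familiar from convex integration \cite{DLS13}. The nonradial kernel of the linearized operator is found by a Perron--Frobenius argument, as in \cite{FLS16}.

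\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:zero} contains estimates for the operator when $sp$ is small.
\item Section~\ref{sec:model} constructs the model bump.
\item Section~\ref{sec:tree} defines $f$ and the tree of bumps.
\item Section~\ref{sec:glue} adds one generation.
\item Section~\ref{sec:balance} adjusts the heights and computes the forces.
\item Section~\ref{sec:proofs} proves the main theorems.
\item Appendix~\ref{app} contains the explicit computation behind the model bump.
\end{itemize}

\section{The fractional $p$-Laplacian as an operator of order zero}\label{sec:zero}
\subsection*{Notations and definitions}
From now on $N\ge2$ and $p>2$.
\begin{itemize}
\item We put $\sigma:=sp$, $\gamma:=\min\{1,p-2\}$, $K(h):=|h|^{-N-\sigma}$ and $K_\Lambda:=\min\{K,\Lambda\}$. The number $\sigma$ is small in terms of $N$ and $p$. Note that $J'$ is locally $\gamma$-H\"older continuous.
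\item We write $\cA u(x):=\int J(u(x)-u(y))K(x-y)\dd y$, and $\cA_\Lambda$ for the same operator with kernel $K_\Lambda$. The linearization of $\cA$ at $u$ is $a_u-\cK_u$, where
\[
k_u(x,y):=J'(u(x)-u(y))K(x-y),\quad \cK_u\varphi(x):=\int k_u(x,y)\varphi(y)\dd y,\quad a_u:=\cK_u1 .
\]
\item The \emph{environment} created by $u$ at $x$ is
\[
\cG[u](x,t):=\int\big[J(t-u(y))-J(t-u(x))\big]K(x-y)\dd y .
\]
At $t=u(x)$, its value is $\cA u(x)$ and its $t$-derivative is $a_u(x)$.
\item For radial $u$ we put $D_u(r):=-u'(r)/r$. For radial $u$ and $F$, an integration by parts in the polar angle gives Bochner's relation
\begin{equation}\label{eq:boch}
\cK_u(x_iF)=x_i\,\cT_uF,\qquad \cT_uF(|X|):=\frac{N+\sigma}{2\pi}\int_{\R^{N+2}}\frac{J'(u(|X|)-u(|Y|))F(|Y|)}{|X-Y|^{N+2+\sigma}}\dd Y .
\end{equation}
\item We fix a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B_{1/2}$ and supported in $B_1$. We also fix $Z(y):=\zeta(|y|)y$, where $0\le\zeta\in C_c^\infty((1,2))$ and $\zeta\not\equiv0$.
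\item $\|\cdot\|$ is the supremum norm, $\langle r\rangle:=(1+r^2)^{1/2}$, and $|\Sph|$ is the area of $\Sph^{N-1}$. Unless stated otherwise, constants $C$ may depend on $N$, $p$ and $\sigma$.
\end{itemize}

\subsection{Perturbation estimates}
We shall often use the identity
\begin{equation}\label{eq:basic}
\int\min\{\vartheta,M|h|\}^eK(h)\dd h=C(e,\sigma)\,\vartheta^{e-\sigma}M^\sigma,\qquad e>\sigma .
\end{equation}

\begin{lemma}\label{lem:pert}
Let $|u|,|v|,|t|\le10$ and $M\ge1$. Suppose that $|u(x)-u(y)|$ and $|v(x)-v(y)|$ are at most $M|x-y|$, for a given $x$ and all $y$.
\begin{enumerate}
\item[\rm(i)] The $C^{1,\gamma/2}$ norm of $\cG[u](x,\cdot)$ is at most $CM^\sigma$.
\item[\rm(ii)] If $|u-v|\le\vartheta+\psi$, where $\vartheta$ is a constant, $\psi\ge0$ and $\psi(x)=0$, then
\begin{align*}
|\cG[u](x,t)-\cG[v](x,t)|&\le C\vartheta^{1-\sigma}M^\sigma+C\textstyle\int\psi(y)K(x-y)\dd y,\\
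\|k_u(x,\cdot)-k_v(x,\cdot)\|_{L^1}&\le C\vartheta^{\gamma-\sigma}M^\sigma+C\textstyle\int\psi(y)^\gamma K(x-y)\dd y .
\end{align*}
\item[\rm(iii)] If $u$ is $M$-Lipschitz in $B_{1/2}$ and $x,x'\in B_{1/4}$, then $|\cG[u](x,t)-\cG[u](x',t)|\le CM|x-x'|^{1-\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $t$ by $t'$ changes the integrand of $\partial_t\cG[u]$ by at most $C\min\{|t-t'|,M|x-y|\}^\gamma K$. In (ii), the two integrands are at most $CmK$ and $Cm^\gamma K$, where $m=\min\{\vartheta,M|x-y|\}+\psi(y)$. So (i) and (ii) follow from \eqref{eq:basic}. For (iii), note that $\cG[u]$ is linear in the function $J(t-u)$. This function is the sum of a $CM$-Lipschitz function and a bounded function vanishing in $B_{3/8}$. We use \eqref{eq:basic} for the first part and the smoothness of $K$ for the second.
\end{proof}

The next estimate is used near the top of a radial bump.

\begin{lemma}\label{lem:flat}
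Let $u$ be radial and nonincreasing, with $|u|\le10$ and $\varsigma\le D_u\le C_0\varsigma$ in $B_1$ for some $\varsigma\in(0,1]$. Let $\varphi$ be bounded and radial, with $|\varphi(y)|\le S|y|^2$ in $B_\rho$, where $\rho\le1$. There is $C=C(N,p,C_0)$ such that, for $|x|\le\rho/C$,
\[
|\cK_u\varphi(x)-\cK_u\varphi(0)|\le C|x|^2\Big(S\rho^\gamma+\rho^{-2}\int_{|y|>\rho}|\varphi|K\dd y\Big).
\]
\end{lemma}

\begin{proof}
Let $C_1$ be large. The region $|y|\le C_1|x|$ contributes at most $CS|x|^{2+2(p-2)-\sigma}$ to each term. For $|y|>C_1|x|$, the spherical mean in $y$ of $K(x-y)$ is $K(y)(1+O(|x|^2/|y|^2))$. In the same region,
\[
J'(u(x)-u(y))=J'(u(0)-u(y))\big(1+O(|x|^2/\min\{1,|y|^2\})\big).
\]
So this region contributes at most $C|x|^2\int\min\{1,|y|\}^{2p-6}|\varphi|K\dd y$ to the difference. The claim follows, since $2(p-2)-\sigma\ge\gamma$.
\end{proof}

\subsection{A Lipschitz estimate}
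For an open set $O$ we put $\mathsf d(x):=\min\{1,\operatorname{dist}(x,\R^N\setminus O)\}$ and $[u]:=\operatorname{ess\,sup}_O\mathsf d^4|\nabla u|$.

\begin{lemma}\label{lem:lip}
Let $|u|\le10$ in $\R^N$, and let $u\in C(O)$ satisfy $\cA_\Lambda u=F(u)+e$ in $O$. Here $F\in C^1$, and $e$ is locally Lipschitz with $[e]<\infty$. There is $C_2$, independent of $\Lambda$, with the following property. If $0<b_0\le1$, $0<r\le b_0^2/C_2$ and
\[
\int_{|x-y|>r}J'(u(x)-u(y))K_\Lambda(x-y)\dd y-F'(u(x))\ge b_0\quad\text{for }x\in O,
\]
then $[u]\le C_2(r^{-1-\sigma}+[e])/b_0$.
\end{lemma}

\begin{proof}
The function $\int J(t-u(y))K_\Lambda(x-y)\dd y-F(t)$ is Lipschitz in $x$ and $C^1$ in $t$. Its $t$-derivative at $t=u(x)$ is at least $b_0$. Hence $u$ is locally Lipschitz and $[u]<\infty$.

We fix a point $x$ where $u$ and $e$ are differentiable. Put $\varrho=r\mathsf d(x)^2$, $K^1=K_\Lambda\chi(\cdot/\varrho)$ and $K^2=K_\Lambda-K^1$. With $J$ and $J'$ evaluated at $u(x)-u(y)$, and the kernels at $x-y$,
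\begin{equation}\label{eq:diff}
\nabla\cA_\Lambda u(x)=\nabla u(x)\int J'K_\Lambda\dd y-\int J'K^1\nabla u(y)\dd y+\int J\,\nabla K^2\dd y .
\end{equation}
For $|x-y|\le\varrho$ we have $\mathsf d(x)^4|\nabla u(y)|\le[u](1+C|x-y|/\mathsf d(x))$. Writing $a^1=\int J'K^1\dd y$, we obtain
\[
(a^1+b_0)\,\mathsf d(x)^4|\nabla u(x)|\le a^1[u]+Cr^{1/2}[u]+Cr^{-1-\sigma}+[e].
\]
For fixed $\Lambda$ the number $a^1$ is bounded. So the terms containing $a^1$ cancel along a sequence on which $\mathsf d^4|\nabla u|\to[u]$. This proves the lemma.
\end{proof}

\section{The model bump and its linearization}\label{sec:model}
We start from the following profile, which is constructed in Appendix~\ref{app}.

\begin{lemma}\label{lem:profile}
There is $\gamma_1=\gamma_1(N,p)>0$ such that the following holds for all small $\sigma$. There are a smooth radial function $0<P\le2$ and a function $g_0\in C^{1,\gamma_1}(\R)$, affine on $(-\infty,0]$ and on $[P(0),\infty)$, with
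\[
\cA P=g_0(P),\qquad P(\infty)=g_0(0)=0,\qquad D_P\asymp\langle r\rangle^{-N-2-\sigma}.
\]
The function $b:=a_P-g_0'(P)=\cT_PD_P/D_P$ is continuous and positive on $[0,\infty]$. With $L:=b-\cK_P$, the following hold.
\begin{enumerate}
\item[\rm(i)] $\frac25<b(0)/b(\infty)<\frac35$.
\item[\rm(ii)] $L$ is invertible on bounded radial functions, and $(L^{-1}1)(0)<0$.
\item[\rm(iii)] If $\varphi$ is bounded and radial, $\varphi=O(|x|^2)$ and $L\varphi=h-P$ with $h\in\R$, then
\[
\Big|1-\int J''(P(0)-P)\,\varphi K\dd y\Big|<\frac15 .
\]
\end{enumerate}
\end{lemma}

We now perturb $P$ so that the nonlinearity becomes affine near both ends of its range. Part (iv) below is the contraction property described in the introduction.

\begin{proposition}\label{prop:model}
For all small $\sigma$ there are numbers $q\in(\frac25,\frac35)$, $b_*>0$ and $\eta\in(0,\frac14)$, a radial function $W$ and a function $g\in C^{1,\gamma_1}(\R)$ with the following properties.
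\begin{enumerate}
\item[\rm(i)] $\cA W=g(W)$, $W(0)=1$ and $W(\infty)=0$. The function $D_W$ is continuous and $D_W\asymp\langle r\rangle^{-N-2-\sigma}$. Moreover, $g(t)=-b_*t$ for $t\le\eta$, $g$ is affine on $[1-\eta,\infty)$, and $a_W(0)-g'(1)=qb_*$.
\item[\rm(ii)] The function $b_W:=a_W-g'(W)$ has a positive infimum. If $\varphi$ is bounded, $\int\varphi Z=0$ and $(b_W-\cK_W)\varphi=F+\mathbf c\cdot Z$ with $\mathbf c\in\R^N$, then $\|\varphi\|+|\mathbf c|\le C\|F\|$.
\item[\rm(iii)] For $\tilde g$ near $g$ in $C^1[-1,2]$, the equation $\cA U=\tilde g(U)$ has a radial solution $W[\tilde g]$, with $W[g]=W$. Its limit at infinity is the zero of $\tilde g$ near $0$. The map $\tilde g\mapsto W[\tilde g]$ is Lipschitz for the supremum norms. Also, $D_{W[\tilde g]}/D_W\to1$ uniformly as $\tilde g\to g$ in $C^1$.
\item[\rm(iv)] Put $g^{\xi,\mu}(t):=g(t)+b_*\xi-\mu(t-\xi)$ and $W^{\xi,\mu}:=W[g^{\xi,\mu}]$, for small $\xi$ and $\mu$. Then $W^{\xi,0}(0)-1$ has the sign of $-\xi$. If $W^{\xi,\mu}(0)=1$, then
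\[
|\xi|\le C|\mu|\quad\text{and}\quad|\mu+a_{W^{\xi,\mu}}(0)-a_W(0)|\le\tfrac14|\mu| .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
\step1 We show that $\mathbf L\varphi:=L\varphi+Z\cdot\int\varphi Z$ is invertible on $L^\infty(\R^N)$. The map $x\mapsto k_P(x,\cdot)\in L^1$ is continuous and vanishes at infinity. So $\cK_P$ is compact, and it is enough to prove injectivity.

Let $\mathbf L\varphi=0$. Since $L\nabla P=0$ and $\nabla P\in L^1$, testing with $\nabla P$ gives $\int\varphi Z=0$, and hence $L\varphi=0$. Fix a unit vector $e$, and let $\varphi_e$ be the odd part of $\varphi$ under the reflection $y\mapsto y^*$ in $e^\perp$. On the half-space $\{x\cdot e>0\}$, both $\varphi_e$ and $-\partial_eP>0$ solve $b\phi=\int k^-\phi\dd y$. Here $k^-(x,y)=k_P(x,y)-k_P(x,y^*)$ is symmetric and positive almost everywhere. The inequality $b|\varphi_e|\le\int k^-|\varphi_e|\dd y$ becomes an equality after integration against $-\partial_eP$. Hence $\varphi_e$ is either zero or of one strict sign on the half-space. Since $\int\varphi_eZ\cdot e=0$, it is zero. Thus $\varphi$ is radial, and $\varphi=0$ by Lemma~\ref{lem:profile}-(ii).

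\step2 We solve $\cA U=\tilde g(U)$ for $\tilde g$ close to $g_0$ in $C^1$. For large $\Lambda$, the function $e=\cA_\Lambda P-\tilde g(P)$ is small and uniformly Lipschitz. We follow the bounded continuous radial solutions of
\[
\cA_\Lambda U-\tilde g(U)=(1-\tau)e,\qquad 0\le\tau\le1,
\]
starting from $U=P$. While $\|U-P\|$ stays below a small fixed number, Lemma~\ref{lem:lip} gives a fixed Lipschitz bound. By Lemma~\ref{lem:pert}, the linearized operator is then close to $L$ in norm. So the implicit function theorem applies, and $\|\partial_\tau U\|\le C\|e\|$. Therefore the curve reaches $\tau=1$.

Letting $\Lambda\to\infty$, we obtain a uniformly Lipschitz solution with $\|U-P\|\le C\|\tilde g-g_0\|$. The difference of two such solutions satisfies a linear equation whose operator is close to $L$. This gives local uniqueness and Lipschitz dependence on $\tilde g$.

\step3 We control $D_U$ by a ground-state substitution. Let $X_1$ be the space of functions $v\,\partial_1P$, with $v$ bounded and radial, normed by $\|v\|$. By \eqref{eq:boch},
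\[
L(v\,\partial_1P)=b\,\partial_1P\,(v-\mathcal Pv),\qquad \mathcal Pv:=\cT_P(D_Pv)/\cT_PD_P .
\]
The operator $\mathcal P$ is positive and $\mathcal P1=1$. On $\{1<|Y|<2\}$ its density is at least $C^{-1}|P(|X|)-P(|Y|)|^{p-2}$. So any two of its rows have a common mass which is bounded below, and $\mathcal P$ strictly contracts oscillations. Hence $\mathbf L$ is Fredholm of index zero on $X_1$. By Step 1 it is invertible there.

Let $\mathbf L_U$ be defined like $\mathbf L$, with $U,\tilde g$ in place of $P,g_0$. It depends continuously on $\tilde g\in C^1$, in the operator norms of both $L^\infty$ and $X_1$. For $X_1$, this follows from \eqref{eq:basic} after splitting \eqref{eq:boch} at $|X-Y|=\langle|X|\rangle/2$, since $D_P\in L^1(\R^{N+2})$. So $\mathbf L_U$ is invertible on both spaces. Differentiating the equation gives
\[
\mathbf L_U\partial_1U=-Z_1\int U\partial_1Z_1 .
\]
Therefore $\partial_1U$ lies in $X_1$ and depends continuously on $\tilde g$ in that space. Also, $D_U=\cT_UD_U/(a_U-\tilde g'(U))$ is continuous. Since $\cA U\to0$ at infinity, $\tilde g(U(\infty))=0$. Finally, the estimate in (ii) holds at $U$. Indeed, we bound $\mathbf c$ by testing with $\nabla U$, and then we invert $\mathbf L_U$.

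\step4 Let $U$ and $\hat U$ correspond to $g_0(t)+h-\mu t$ and $g_0(t)+\hat h-\hat\mu t$, and put $\varphi=U-\hat U$. Then
\[
\bar L\varphi=(h-\hat h)-(\mu-\hat\mu)\hat U ,
\]
where $\bar L$ is an average of linearized operators, and $\bar L\to L$ as the four parameters tend to zero. If $\mu=\hat\mu$, Lemma~\ref{lem:profile}-(ii) shows that $\varphi(0)$ has the sign of $\hat h-h$.

Now suppose that $\varphi(0)=0$ and $\mu\ne\hat\mu$. Then $|h-\hat h|\le C|\mu-\hat\mu|$. Moreover, $\phi=\varphi/(\mu-\hat\mu)$ converges uniformly to the radial function $\phi_0$ with $L\phi_0=\text{const}-P$ and $\phi_0(0)=0$. By Step 3, $S=\sup_{B_\rho}|\phi|/|x|^2$ is finite. We subtract from the equation its value at $0$ and apply Lemma~\ref{lem:flat}. This gives $S\le C\rho^\gamma S+C(\rho)$. Hence $|\phi|\le C|x|^2$ uniformly. By dominated convergence,
\[
\frac{a_U(0)-a_{\hat U}(0)}{\mu-\hat\mu}\longrightarrow-\int J''(P(0)-P)\,\phi_0K\dd y .
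\]
So Lemma~\ref{lem:profile}-(iii) gives $|\mu-\hat\mu+a_U(0)-a_{\hat U}(0)|\le\frac14|\mu-\hat\mu|$ for small parameters.

\step5 We fix a small $h_0<0$ and let $U$ correspond to $g_0+h_0$. Then $U(\infty)<0$ and $U(0)>P(0)$. So the nonlinearity is affine near both of these values. With $H=U(0)-U(\infty)$, we put
\[
W:=\frac{U-U(\infty)}H,\qquad g(t):=H^{1-p}\big(g_0(U(\infty)+Ht)+h_0\big).
\]
The number $q$ defined by (i) is close to $b(0)/b(\infty)$. All the assertions follow from Steps 2--4.
\end{proof}

We fix $\eta_1\in(0,\eta/4)$ so small that (iv) applies for $|\xi|,|\mu|\le2\eta_1$.

\section{The nonlinearity and the tree of bumps}\label{sec:tree}
\subsection{The background solution}
If $\Omega=\R^N$, we put $f_0(t):=-t$, $u_0=U_0:=0$ and $\mathcal X:=C_0(\R^N)$.

If $\Omega=B_1$, we put $f_0(t):=1-t$ and $\mathcal X:=C(\overline{B_1})$, with functions extended by zero. Let $u_0$ minimize the strictly convex functional
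\[
\frac1{2p}\iint|u(x)-u(y)|^pK_\Lambda(x-y)\dd x\dd y+\int_{B_1}\Big(\frac{u^2}2-u\Big)\dd x
\]
over $L^p(B_1)$. Truncation gives $0\le u_0\le1$. Symmetric decreasing rearrangement does not increase the double integral, see \cite{AL89} and \cite[Lemma A.2]{FS08}. So $u_0$ is radial and nonincreasing. It solves $\cA_\Lambda u_0=f_0(u_0)$ in $B_1$. This equation expresses $u_0(x)$ as the root of a strictly increasing function which depends continuously on $x$. Hence $u_0\in\mathcal X$, and Lemma~\ref{lem:lip} gives $[u_0]\le C$. Here and below, $[\cdot]$ refers to $O=\Omega$.

Along a sequence $\Lambda\to\infty$, the functions $u_0$ converge locally uniformly in $B_1$ to a solution $U_0$ of $\cA U_0=f_0(U_0)$. We only use $\Lambda$ from this sequence. We have $f_0(U_0(0))=\cA U_0(0)>0$. The origin is the only maximum point of $U_0$. Otherwise $U_0$ would equal its maximum on a ball, where $\cA U_0$ would be both constant and strictly subharmonic.

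\subsection{The scales and the function $f$}
Let $\beta\in(1,2)$, $m>1$ and $R_1>1$. We put $\alpha_1:=a_{U_0}(0)$ and, for $k\ge1$,
\begin{gather*}
R_k:=R_1^{\beta^{k-1}},\qquad\lambda_k:=R_k^{-m},\qquad\eps_k:=q^{k-1}\,\frac{\alpha_1+1}{b_*},\qquad\delta_k:=(\eps_k\lambda_k^\sigma)^{\frac1{p-2}},\\
t_{k+1}:=t_k+\delta_k,\qquad\alpha_{k+1}:=\alpha_k+\eps_ka_W(0),\\
d_k:=\delta_{k+1}/\delta_k,\qquad\ell_k:=\lambda_{k+1}/\lambda_k,\qquad\omega_k:=R_k^{-(\beta-1)/2}.
\end{gather*}
A bump of generation $k$ will have width $\lambda_k$, and will rise from about $t_k$ to about $t_{k+1}$. In the ball we take $t_1:=U_0(0)-\eta\delta_1/2$. In $\R^N$ we take $t_1:=-\xi\delta_1$, where $\xi\in(-\eta_1,\eta_1)$ solves $W^{\xi,0}(0)=1+\eta d_1/2$. Such a $\xi$ exists for large $R_1$.

We define
\[
f_k(t):=f_{k-1}(t_k)+\alpha_k(t-t_k)+\eps_k\delta_k\,g\Big(\frac{t-t_k}{\delta_k}\Big),\qquad k\ge1 .
\]
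Let $f:=f_0$ on $(-\infty,t_1]$ and $f:=f_k$ on $[t_k,t_{k+1}]$. Beyond $\lim t_k$, we extend $f$ affinely with slope $\lim\alpha_k$. By Proposition~\ref{prop:model}-(i), the slopes match at each $t_k$. Since $\eps_k\to0$, the function $f$ is Lipschitz and belongs to $C^1(\R)$. For large $R_1$, the affine pieces of $g$ give
\begin{equation}\label{eq:overlap}
f=f_0\ \text{ on }(-\infty,t_1+\eta\delta_1],\qquad f=f_k\ \text{ on }[t_k-\delta_k,\,t_{k+1}+\eta\delta_{k+1}].
\end{equation}
In the case of the ball, $f>0$ on $\R$ for large $R_1$, because $f_0(U_0(0))>0$ and $\sum\delta_k$ is small.

\subsection{The order of the constants}\label{sec:conv}
We use the following conventions until the end of Section~\ref{sec:proofs}.
\begin{itemize}
\item The letter $c$ denotes small positive exponents determined by $N$, $\gamma$ and $\gamma_1$ alone.
\item We fix $\beta$ with $2N(\beta-1)<c$, for the exponent $c$ in \eqref{eq:force2}. Next we fix $m$ with $m(1-1/\beta)\ge N+3$. Then we take $\sigma$ small and, after that, $R_1$ large.
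\item In generation $k$, the notations $A\lesssim A'$ and $A=\widetilde O(A')$ mean $|A|\le R_k^{C\sigma}A'$, with $C=C(N,p)$. Thus constants, $\eps_k^{-1}$, $\lambda_{k+1}^{-\sigma}$ and $\delta_{k+2}^{-1}$ are all $\lesssim1$. So is the $\gamma_1$-H\"older norm of $f'$ on $(-\infty,t_{k+3}]$. Any fixed negative power of $R_k$ absorbs such factors when $\sigma$ is small.
\item $o(1)$ denotes quantities which tend to zero as $R_1\to\infty$, uniformly in the generation and in all parameters.
\item Finally, we fix the number $n$ of generations and take $\Lambda$ large. All our functions will be $\lambda_n^{-2}$-Lipschitz in $B_{1/2}$. So, at points of $B_{1/4}$, the errors made in replacing $K$ by $K_\Lambda$, or $U_0$ by $u_0$, tend to zero as $\Lambda\to\infty$. We make them smaller than $R_n^{-10N}$ and absorb them without comment.
\end{itemize}
We write $\cF(u):=\cA_\Lambda u-f(u)$. This is a $C^1$ map from $\mathcal X$ to $\mathcal X$.

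\subsection{The tree}
Each generation is a finite set $\cN_k$ of nodes $\nu$, with centres $x_\nu$. The set $\cN_1$ has one node. In $\R^N$ its centre is $0$. In the ball its centre is $\rho e_1$, with a parameter $\rho\in[\rho_0^-,\rho_0^+]$, where $U_0(\rho_0^\pm)=t_1\mp\eta_1\delta_1$. We attach this parameter to a root node of generation $0$. Note that $\rho_0^\pm=o(1)$.

A node $\nu\in\cN_k$ with $1\le k<n$ has parameters
\[
\rho_\nu\in[\rho_k^-,\rho_k^+],\quad z_\nu\in[-z_0,z_0]^N,\qquad\text{where }W(\rho_k^\pm)=1-\big(\tfrac\eta2\pm\eta_1\big)d_k .
\]
Here $z_0=z_0(N)>0$ is small, and $\rho_k^\pm\asymp d_k^{1/2}\gg\omega_k$. The children $\nu'$ of $\nu$ have centres $x_\nu+\lambda_ky_{\nu'}$, where $y_{\nu'}$ runs over the points
\begin{equation}\label{eq:children}
\rho_\nu\frac{\pm e_i+z_\nu}{|\pm e_i+z_\nu|}+y',\qquad 1\le i\le N,\quad y'\in(8R_{k+1}\ell_k\mathbb Z^N)\cap B_{\omega_k}.
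\end{equation}
Their number $M_k$ and their mean position satisfy
\begin{equation}\label{eq:mean}
M_k\ell_k^N\asymp\omega_k^NR_{k+1}^{-N},\qquad\frac1{M_k}\sum_{\nu'}y_{\nu'}=\frac{N-1}N\rho_\nu\big(z_\nu+O(|z_\nu|^2)\big).
\end{equation}

For $\nu\in\cN_k$, let $B_\nu$ and $C_\nu$ be the balls centred at $x_\nu$ with radii $R_k\lambda_k$ and $R_k^{1/2}\lambda_k$. We call $C_\nu$ the \emph{core}. We use the local variable $y=(x-x_\nu)/\lambda_k$ and put $Z_\nu(x):=Z(y)$. The dilated balls $4B_\nu$ of one generation are disjoint and lie in $B_{1/8}$. They do not meet the supports of the functions $Z_{\tilde\nu}$ of earlier generations.

Suppose that $u_{k-1}$ is known, and that $\cF(u_{k-1})=0$ on these balls. For $\nu\in\cN_k$ we put
\begin{gather*}
\xi_\nu:=\frac{u_{k-1}(x_\nu)-t_k}{\delta_k},\qquad\mu_\nu:=\frac{a_{u_{k-1}}(x_\nu)-\alpha_k}{\eps_k},\\
G_\nu:=\cG[u_{k-1}](x_\nu,\cdot),\qquad g_\nu(\tau):=\frac{(f_k-G_\nu)(t_k+\delta_k\tau)}{\eps_k\delta_k}.
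\end{gather*}
We add to $G_\nu$ the negligible constant $(\cA_\Lambda-\cA)u_{k-1}(x_\nu)$, so that $G_\nu=f$ at the value $u_{k-1}(x_\nu)$. When $g_\nu$ is close to $g$, we define
\[
W_\nu:=W[g_\nu],\qquad U_\nu(x):=t_k+\delta_kW_\nu(y),\qquad w_\nu(x):=\delta_k(W_\nu(y)-\xi_\nu)\chi(y/R_k).
\]
The induction hypothesis is that, for all $1\le j\le k$ and $\nu\in\cN_j$,
\begin{equation}\tag{$H_k$}\label{H}
|\xi_\nu|+|\mu_\nu|+\|g_\nu-g\|_{C^1[-1,2]}=o(1),\qquad W_\nu(0)=1+\big(\tfrac\eta2+o(1)\big)d_j .
\end{equation}
It implies $W_\nu(\infty)=\xi_\nu$ and, for $\nu\in\cN_k$, $0\le w_\nu\le C\delta_k\langle|y|\rangle^{-N-\sigma}$. By scaling and \eqref{eq:overlap}, it also gives
\begin{equation}\label{eq:modeleq}
\cA U_\nu+G_\nu(U_\nu)=f(U_\nu)\quad\text{in }\R^N .
\end{equation}

\section{Gluing one generation}\label{sec:glue}
This section proves the following inductive step.

\begin{proposition}\label{prop:glue}
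Assume \eqref{H}, and let $u_1,\dots,u_{k-1}$ be given by the earlier steps. Put $v_k:=u_{k-1}+\sum_{\nu\in\cN_k}w_\nu$. There are $u_k\in\mathcal X$ and $\mathbf c_\nu^k\in\R^N$, for $\nu\in\cN_1\cup\dots\cup\cN_k$, which depend continuously on the parameters and satisfy
\[
\cF(u_k)=\sum_\nu\mathbf c^k_\nu\cdot Z_\nu,\qquad\|u_k-v_k\|+\max_\nu|\mathbf c_\nu^k-\mathbf c_\nu^{k-1}|\lesssim R_k^{-N},\qquad[u_k]\le R_k^2/\lambda_k .
\]
Here $\mathbf c_\nu^{k-1}:=0$ for $\nu\in\cN_k$.
\end{proposition}

We write $R=R_k$, $\lambda=\lambda_k$, $v=v_k$, $\bar u=u_{k-1}$ and $\cC=\bigcup_{\nu\in\cN_k}C_\nu$. The choice of $m$ gives
\begin{equation}\label{eq:slow}
[\bar u]\le R^{-N-1}/\lambda,\qquad\text{and hence }\ v=U_\nu+\widetilde O(R^{-N})\ \text{ in }4B_\nu .
\end{equation}
Let $1\le r\le R$, and let $\psi_\nu\ge0$ be supported in $B_{r\lambda}(x_\nu)$ with $\int\psi_\nu\le A\lambda^N$. Since the centres are at least $8R\lambda$ apart,
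\begin{equation}\label{eq:sparse}
\sum_{\nu\in\cN_k:\ |x-x_\nu|\ge2r\lambda}\int\psi_\nu(x')K(x-x')\dd x'\lesssim Ar^{-N}.
\end{equation}
We call $u\in\mathcal X$ \emph{admissible} if $\|u-v\|\le R^{-1}$ and $[u]\le R^2/\lambda$. The first condition implies $u\le t_{k+1}+\eta\delta_{k+1}$, and $f'(u)=-1$ outside $B_{1/8}$. We put $b_u:=a_u-f'(u)$.

\subsection{Interaction estimates}
\begin{lemma}\label{lem:inter}
Let $u$ be admissible and $x\in B_{1/4}$.
\begin{enumerate}
\item[\rm(i)] $\|k_{\bar u}(x,\cdot)\|_{L^1(\cC)}\lesssim R^{-c}$.
\item[\rm(ii)] If $x\notin\cC$, then $\|k_u(x,\cdot)-k_{\bar u}(x,\cdot)\|_{L^1}+|b_u(x)-b_{\bar u}(x)|\lesssim R^{-c}$.
\item[\rm(iii)] If $x\in2B_\nu$ with $\nu\in\cN_k$, then $\|k_u(x,\cdot)-k_{U_\nu}(x,\cdot)\|_{L^1(B_\nu)}\lesssim R^{-c}$. Moreover,
\[
\cG[u](x,t)=\cG[U_\nu](x,t)+G_\nu(t)+E(t),\qquad E\lesssim R^{-N}+\|u-v\|,\quad E'\lesssim R^{-c}.
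\]
In particular, $b_u(x)=\eps_k(b_W(y)+o(1))$.
\item[\rm(iv)] $b_u(x)\ge\eps_k/C$, with $C$ independent of $k$.
\item[\rm(v)] $\|\cF(v)-\cF(\bar u)\|\lesssim R^{-N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:slow} and \eqref{eq:basic}, the ball $B_{4R\lambda}(x)$ contributes $\widetilde O(R^{-N\gamma})$. By \eqref{eq:sparse} with $r=R$, the remaining cores contribute $\widetilde O(R^{-N/2})$.

(ii) Outside the balls $B_{R^{1/4}\lambda}(x_\nu)$ we have $u-\bar u\lesssim R^{-1/2}$. We apply Lemma~\ref{lem:pert}-(ii), with $\psi$ a multiple of the indicator function of these balls. We then use \eqref{eq:sparse} with $r=R^{1/2}/2$, and the H\"older bound for $f'$.

(iii) The first estimate follows from \eqref{eq:slow} and \eqref{eq:basic}. For the second, put $\Phi=J(t-\cdot)$ and $\psi=\sum_{\tilde\nu\in\cN_k\setminus\{\nu\}}w_{\tilde\nu}$. Considering $4B_\nu$ and its complement separately, we find
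\[
|\Phi(u)-\Phi(U_\nu)-\Phi(\bar u)+\Phi(\bar u(x_\nu))|\lesssim R^{-N}+\|u-v\|+\psi .
\]
Now \eqref{eq:basic} and \eqref{eq:sparse} bound $\cG[u]-\cG[U_\nu]-\cG[\bar u]$ at $(x,t)$, as in Lemma~\ref{lem:pert}-(ii). By Lemma~\ref{lem:pert}-(iii), $\cG[\bar u](x,t)=G_\nu(t)+\widetilde O(R^{-N})$. This bounds $E$. The bound for $E'$ follows by interpolation with Lemma~\ref{lem:pert}-(i). Differentiating at $t=u(x)$ gives $b_u=\eps_k(a_{W_\nu}-g_\nu'(W_\nu))+\widetilde O(R^{-c})$, and we use \eqref{H}.

(iv) This follows by induction from (ii), (iii) and $b_{u_0}\ge1$, since $\eps_k=q\eps_{k-1}$ with $q<1$.

(v) In $2B_\nu$ we have $\cF(\bar u)=0$. There we use (iii) with $u=v$ and $t=v(x)$, together with \eqref{eq:modeleq} and \eqref{eq:slow}. At all other points of $\Omega$ we have $v=\bar u$, and we use \eqref{eq:sparse} with $r=R$.
\end{proof}

\subsection{The linear estimate}
The next estimate allows an arbitrary kernel away from the origin. For this reason we need no information on $u$ near $\partial\Omega$.

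\begin{lemma}\label{lem:linear}
Let $u$ be admissible. Let $0\le\mathsf k(x,x')\le J'(20)K_\Lambda(x-x')$, with $\mathsf k=J'(u(x)-u(x'))K_\Lambda(x-x')$ for $x\in B_{1/4}$. Put
\[
\cL\varphi(x):=\int\mathsf k(x,x')(\varphi(x)-\varphi(x'))\dd x'-f'(u(x))\varphi(x).
\]
Let $\varphi$ be bounded and vanish outside $\Omega$. Suppose that $\cL\varphi=F+\sum\mathbf c_\nu\cdot Z_\nu$ in $\Omega$, and that $\int\varphi Z_\nu=0$, where $\nu$ runs over generations $1,\dots,k$. Then $\|\varphi\|+\max|\mathbf c_\nu|\le\Gamma_k\|F\|$, with $\Gamma_k\lesssim1$.
\end{lemma}

\begin{proof}
For $k=0$ and $u=u_0$, the maximum principle gives $\Gamma_0=1$. Let $k\ge1$. Let $\bar\cL$ be the operator for $\bar u$ which has the same kernel as $\cL$ for $x\notin B_{1/4}$. We define
\[
\hat\varphi:=\varphi\ \text{ outside }\cC,\qquad\hat\varphi:=\cK_{\bar u}(\varphi\mathbf 1_{\R^N\setminus\cC})/b_{\bar u}\ \text{ in }\cC .
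\]
Then $\|\hat\varphi\|\lesssim\|\varphi\|$. By Lemma~\ref{lem:inter}-(i),(ii) and \eqref{eq:sparse}, the function $\bar\cL\hat\varphi$ equals $\cL\varphi$ outside $\cC$ and $0$ in $\cC$, up to $\widetilde O(R^{-c}\|\varphi\|)$. The functions $Z_\nu$ of generation $k$ vanish outside $\cC$, and the earlier ones vanish in $\cC$. By induction, $\sup_{\R^N\setminus\cC}|\varphi|$ and the earlier multipliers are bounded by
\[
Q:=\Gamma_{k-1}\big(\|F\|+R^{C\sigma-c}\|\varphi\|\big).
\]

Now fix $\nu\in\cN_k$, and regard $\phi=\varphi\mathbf 1_{C_\nu}$ as a function of $y$. We claim that, in all of $\R^N$,
\[
\eps_k(b_W-\cK_W)\phi=\mathbf c_\nu\cdot Z+o(\eps_k)\|\phi\|+\widetilde O(Q).
\]
In $C_\nu$, this follows from Lemma~\ref{lem:inter}-(iii), from \eqref{H}, and from \eqref{eq:sparse} for the other cores. Outside $C_\nu$, it holds because $a_W$ vanishes at infinity. So Proposition~\ref{prop:model}-(ii) gives $\|\phi\|+|\mathbf c_\nu|\lesssim Q$.

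Thus we can take $\Gamma_k=R_k^{C\sigma}\Gamma_{k-1}$, as long as $\Gamma_{k-1}R_k^{C\sigma-c}\le\frac12$. This yields $\Gamma_k\le R_k^{C\sigma\beta/(\beta-1)}$. So for small $\sigma$ the condition holds at every step.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:glue}]
For $\tau\in[0,1]$ we solve
\begin{equation}\label{eq:path}
\cF(u)=(1-\tau)(\cF(v)-\cF(\bar u))+\sum_\nu\mathbf c_\nu\cdot Z_\nu,\qquad\int(u-v)Z_\nu=0\ \text{ for all }\nu .
\end{equation}
At $\tau=0$ we start from $u=v$ and $\mathbf c_\nu=\mathbf c_\nu^{k-1}$.

We first show that a solution with $\|u-v\|\le R^{-1}$ and $|\mathbf c_\nu|\le1$ is admissible. The right-hand side $e$ of \eqref{eq:path} satisfies $[e]\lesssim1/\lambda$. In $B_{1/4}$ this follows from \eqref{eq:diff} with $\varrho=1/8$. Elsewhere $|\nabla e|\le C(1+|\nabla\bar u|)$, since $v-\bar u$ is supported in $B_{1/8}$. Put $r=\lambda/R$. Since $[v]\le C/\lambda$, for $x\in B_{1/4}$ we have
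\[
\int_{|x-x'|>r}k_u(x,x')\dd x'-f'(u(x))=b_v(x)+\widetilde O(R^{-c})\ge\eps_k/C .
\]
Outside $B_{1/4}$ we have $f'(u)=-1$. So Lemma~\ref{lem:lip} gives $[u]\lesssim R/\lambda$, as required.

At an admissible $u$, the operator $\cF'(u)$ is the sum of a compact operator on $\mathcal X$ and multiplication by a function with positive infimum. Hence the linearization of the system \eqref{eq:path} has index zero. By Lemma~\ref{lem:linear} it is invertible. So the solutions form a curve, and Lemma~\ref{lem:inter}-(v) gives $\|\partial_\tau u\|+|\partial_\tau\mathbf c_\nu|\lesssim R^{-N}$. Since $N\ge2$, the curve stays in the admissible set and reaches $\tau=1$. By the implicit function theorem, its endpoint depends continuously on the parameters.
\end{proof}

\section{Tuning the heights and balancing the forces}\label{sec:balance}
\subsection{Verification of the induction hypothesis}
Put $\delta_0=\lambda_0=\eps_0:=1$. The correction $u_j-v_j$ is at most $R_j^{-1}$, and it is $CR_j^2/\lambda_j$-Lipschitz in $B_{1/2}$. Since $R_j^{-1/4}\le\delta_j$, interpolation gives
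\begin{equation}\label{eq:modulus}
|u_k(x)-u_k(x+h)|\le C\sum_{j=0}^k\delta_j\min\{1,|h|/\lambda_j\}^{1/4},\qquad x\in B_{1/4},\ h\in\R^N .
\end{equation}
For each node $\nu\in\cN_k$ which has parameters, we select one child $\nu^\circ$ and put
\[
T_\nu:=W_{\nu^\circ}(0)-1-\tfrac\eta2d_{k+1}.
\]

\begin{lemma}\label{lem:tune}
Let $0\le k<n$, and suppose that $u_k$ has been constructed. Then each $T_\nu$ with $\nu\in\cN_k$ is well defined and continuous in the parameters. It is negative at $\rho_\nu=\rho_k^-$ and positive at $\rho_\nu=\rho_k^+$. If all these $T_\nu$ vanish, then $(H_{k+1})$ holds.
\end{lemma}

\begin{proof}
Let $k\ge1$ first, and let $\nu'$ be a child of $\nu$. By \eqref{H} and Proposition~\ref{prop:model}-(iii),
\[
\xi_{\nu'}=\frac\eta2-\frac{1-W(\rho_\nu)}{d_k}+o(1).
\]
So $|\xi_{\nu'}|\le2\eta_1$, and $\xi_{\nu'}=\mp\eta_1+o(1)$ at $\rho_\nu=\rho_k^\pm$.

\step1 We show that the environment is almost affine. With $e=\gamma/2$, homogeneity gives
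\[
|J'(A+\tau)-J'(A)-J'(\tau)|\le C\big(|\tau|^e|A|^{p-2-e}+|\tau|^{p-2-e}|A|^e\big).
\]
Let $e'\in\{e,p-2-e\}$. The numbers $\delta_j^{e'}\lambda_j^{-\sigma}=\eps_j\delta_j^{e'-p+2}$ grow at least geometrically in $j$. So \eqref{eq:modulus} gives
\[
\int|u_k(x)-u_k(x+h)|^{e'}K(h)\dd h\le C\eps_k\delta_k^{e'-p+2}.
\]
Hence $|G_{\nu'}'(t)-a_{u_k}(x_{\nu'})|\le C\eps_kd_k^{e}$ for $|t-t_{k+1}|\le2\delta_{k+1}$. Since $g_{\nu'}(\xi_{\nu'})=0$, this means that
\begin{equation}\label{eq:affine}
\|g_{\nu'}-g^{\xi_{\nu'},\mu_{\nu'}}\|_{C^1[-1,2]}\le Cd_k^{e}.
\end{equation}
The same estimate holds in every earlier generation.

\step2 We estimate $\mu_{\nu'}$. By \eqref{eq:affine} for $\nu$, we have $W^{\xi_\nu,\mu_\nu}(0)=1+o(1)$. So Proposition~\ref{prop:model}-(iv) and compactness give
\begin{equation}\label{eq:contract}
|\xi_\nu|\le C|\mu_\nu|+o(1),\qquad|\mu_\nu+a_{W_\nu}(0)-a_W(0)|\le\tfrac14|\mu_\nu|+o(1).
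\end{equation}
By Lemma~\ref{lem:inter}-(iii), and since $y_{\nu'}=o(1)$,
\[
a_{u_k}(x_{\nu'})=\alpha_k+\eps_k\big(\mu_\nu+a_{W_\nu}(0)+o(1)\big).
\]
Since $q>\frac25$, we obtain
\begin{equation}\label{eq:mu}
|\mu_{\nu'}|\le\tfrac58|\mu_\nu|+o(1).
\end{equation}
The terms $o(1)$ in \eqref{eq:contract} and \eqref{eq:mu} are bounded by a function of $R_1$ alone, as long as those in \eqref{H} stay below a fixed constant. So these errors do not accumulate, and $\mu_{\nu'}=o(1)$ uniformly in $k$. In particular, $W_{\nu'}$ is defined. The signs of $T_\nu$ now follow from \eqref{eq:affine} and Proposition~\ref{prop:model}-(iii),(iv).

\step3 We compare the children of $\nu$. By Lemma~\ref{lem:inter}-(iii),
\[
G_{\nu'}=\cG[U_\nu](x_{\nu'},\cdot)+G_\nu+\widetilde O(R_k^{-N}).
\]
The first term depends on $\nu'$ only through $|y_{\nu'}|=\rho_\nu+O(\omega_k)$. So Lemma~\ref{lem:pert}-(iii) gives $\|g_{\nu'}-g_{\nu^\circ}\|\lesssim\omega_k$. Hence $W_{\nu'}(0)-W_{\nu^\circ}(0)=\widetilde O(\omega_k)=o(d_{k+1})$. If $T_\nu=0$, all children therefore have the required height. Then \eqref{eq:contract} holds for $\nu'$, and it gives $\xi_{\nu'}=o(1)$. This proves $(H_{k+1})$.

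For $k=0$ there is only one child, and Step 1 applies unchanged. We have $\mu_{\nu'}=o(1)$ because $a_{U_0}$ is continuous. In the ball, the values of $\xi_{\nu'}$ at $\rho_0^\pm$ follow from the definition of these radii. In $\R^N$ there is no parameter, and the height condition holds by the choice of $t_1$.
\end{proof}

\subsection{The force on a bump}
We now show that the children determine the multiplier of their parent to leading order.

\begin{proposition}\label{prop:force}
Suppose that $u_n$ has been constructed. Let $\nu\in\cN_k$ with $1\le k<n$. Then there is $A_\nu>0$ such that
\[
\mathbf c_\nu^n=-A_\nu\big(z_\nu+O(|z_\nu|^2)+o(1)\big).
\]
The constant in $O(|z_\nu|^2)$ depends only on $N$.
\end{proposition}

\begin{proof}
We write $R=R_k$, $\lambda=\lambda_k$, $u=u_{k+1}$, $\bar u=u_{k-1}$ and $U=U_\nu$. Let $w$ be the sum of the functions $w_{\nu'}$ over the children of $\nu$. In $4B_\nu$ we have $u=U+w+\widetilde O(R^{-N})$. We cut off the remainder and obtain
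\[
\tilde u=U+w+\varphi\ \text{ in }\R^N,\qquad\|\varphi\|\lesssim R^{-N},\qquad\tilde u=u\ \text{ in }2B_\nu .
\]
Put $\cF_\nu(\phi):=\cA\phi+G_\nu(\phi)-f(\phi)$ and $Y(x):=\lambda^{-N}(\partial_iW_\nu)(y)$. Then $\cF_\nu(U)=0$ and $\int(1+|y|)|Y|\dd x\le C$. The operator $L_\nu:=\cF_\nu'(U)$ has a symmetric kernel, and $L_\nu Y=0$. So $\int YL_\nu\phi\dd x=0$ for every bounded $\phi$.

\step1 We show that the force from outside $B_\nu$ is small. For $x\in B_\nu$ we have $\cA u(x)-\cA\tilde u(x)=H(x,u(x))$, where
\[
H(x,t):=\int_{\R^N\setminus2B_\nu}\big[J(t-u(x'))-J(t-\tilde u(x'))\big]K(x-x')\dd x' .
\]
Outside $2B_\nu$ we have $\tilde u=\bar u(x_\nu)+\widetilde O(R^{-N})$ and $u=\bar u+\psi+\widetilde O(R^{-N})$. Here $\psi$ is the sum of the other bumps of generations $k$ and $k+1$. Its integral over each ball of generation $k$ is at most $C\lambda^N$. Therefore \eqref{eq:slow} and \eqref{eq:sparse} give
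\[
E:=H(x_\nu,\cdot)-G_\nu\lesssim R^{-N},\qquad\lambda|\nabla_xH|\lesssim R^{-N-1}.
\]
Interpolation with the $C^{1,\gamma/2}$ bound gives $E'\lesssim R^{-c}$. Thus, in $B_\nu$,
\[
\cF(u)-\cF_\nu(\tilde u)=E(U)+\widetilde O\big(R^{-c}|u-U|+R^{-N-1}|y|\big).
\]
The function $E(U)$ is radial about $x_\nu$, so its integral against $Y$ vanishes. Also, $\int_{B_\nu}|u-U||Y|\lesssim R^{-N}$ by \eqref{eq:mean}. Outside $B_\nu$ we have $\cF_\nu(\tilde u)\lesssim R^{-N}$ by Lemma~\ref{lem:pert}, and the integral of $|Y|$ there is at most $C/R$. Hence
\[
\int_{B_\nu}\cF(u)Y\dd x=\int_{\R^N}\cF_\nu(\tilde u)Y\dd x+\widetilde O(R^{-N-c}).
\]

\step2 We remove $\varphi$. We have $\cF_\nu(\tilde u)-\cF_\nu(U+w)=\bar L\varphi$, where $\bar L=\int_0^1\cF_\nu'(U+w+\tau\varphi)\dd\tau$. The proof of Lemma~\ref{lem:inter}-(ii) gives $(\bar L-L_\nu)\varphi\lesssim R^{-c}\|\varphi\|$ outside the cores of the children. On these cores the same quantity is $\lesssim\|\varphi\|$, and the integral of $|Y|$ over them is $\lesssim R^{-N/2}$. Therefore
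\begin{equation}\label{eq:force2}
\int_{B_\nu}\cF(u)Y\dd x=I+\widetilde O(R^{-N-c}),\qquad I:=\int_{\R^N}\big[\cF_\nu(U+w)-\cF_\nu(U)-L_\nu w\big]Y\dd x .
\end{equation}

\step3 We compute the part of $I$ which comes from $f$ and $G_\nu$. Write $d=d_k$, $\ell=\ell_k$, $M=M_k$ and $\rho=\rho_\nu\asymp d^{1/2}$. For $|y|\le C\rho$,
\begin{equation}\label{eq:Y}
\partial_iW_\nu(y)=-D_W(0)y_i+o(\rho).
\end{equation}
Put $\hat g(t)=g(t)+b_*t$, which vanishes for $t\le\eta$. By \eqref{eq:overlap}, on the support of $w$,
\[
f(U+w)-f(U)-f'(U)w=\eps_{k+1}\delta_{k+1}\,\hat g\Big(\frac{U+w-t_{k+1}}{\delta_{k+1}}\Big).
\]
In the local variable of each child, the argument of $\hat g$ is $W+o(1)$ uniformly. By antisymmetry, $\int g(W)=\int\cA W=0$. Hence $\int\hat g(W)=b_*\int W>0$. So the contribution of $f$ to $I$ is
\begin{equation}\label{eq:main}
\eps_{k+1}\delta_{k+1}\ell^N\,b_*D_W(0)\|W\|_{L^1}\Big(\sum_{\nu'}(y_{\nu'})_i+o(M\rho)\Big).
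\end{equation}
By \eqref{eq:affine}, $G_\nu'$ is constant up to $o(\eps_k)$ on the relevant range. So the contribution of $G_\nu$ is absorbed by the error term in \eqref{eq:main}.

\step4 We show that the same is true for the contribution of $\cA$. We use the variable $y$, put $\hat w=w/\delta_k$, and write $\Delta_h\phi=\phi(\cdot+h)-\phi$. Then
\[
\|\Delta_h\hat w\|_{L^1}\le CMd\ell^N,\qquad|\Delta_h\hat w|\le Cd\min\{1,|h|/\ell\}.
\]
We symmetrize the double integral and use $|J(A+z)-J(A)-J'(A)z|\le Cz^2(|A|+|z|)^{p-3}$. The contribution of $\cA$ is then at most
\[
C\eps_k\delta_kMd\ell^N\int S(h)K(h)\dd h,\qquad S(h):=\sup_y|\Delta_h\hat w|\big(|\Delta_hW_\nu|+|\Delta_h\hat w|\big)^{p-3}|\Delta_h\partial_iW_\nu| .
\]
It is enough to prove that $\int SK=o(\rho)$. In the supremum, one of the points $y$ and $y+h$ lies in $B_{2\rho}$. Let $C_1$ be large.

If $|h|\le C_1\rho$, then $|\Delta_hW_\nu|\le C\rho|h|\le Cd\min\{1,|h|/\ell\}$. With \eqref{eq:Y}, this gives
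\[
S(h)\le Cd^{p-2}\min\{1,|h|/\ell\}^{p-2}\big(|h|+o(\rho)\big).
\]
Since $d^{p-2}\ell^{-\sigma}=q$, the integral over this region is at most $C\rho^{2p-3-\sigma}+o(\rho)$.

If $|h|>C_1\rho$, then $|\Delta_hW_\nu|\asymp\min\{1,|h|\}^2$. So $S(h)\le Cd\min\{1,|h|\}^{2p-5}$. The integral over this region is at most $C\rho^2|\log\rho|+C\rho^{2p-3-\sigma}$. Both bounds are $o(\rho)$, because $2(p-2)>\sigma$.

\step5 We conclude. By \eqref{eq:mean}, the natural size of \eqref{eq:main} is
\[
\eps_{k+1}\delta_{k+1}M\ell^N\rho\ge R^{-N-\frac32N(\beta-1)-C\sigma}.
\]
By the choice of $\beta$, this dominates the error in \eqref{eq:force2}. The left-hand side of \eqref{eq:force2} equals
\[
-(\mathbf c_\nu^{k+1})_i\int y_1^2\,\zeta\,D_{W_\nu}\dd y+\widetilde O(R^{-2N}),
\]
where the error comes from the multipliers of the children. Finally, Proposition~\ref{prop:glue} gives $\mathbf c_\nu^n-\mathbf c_\nu^{k+1}\lesssim R_{k+2}^{-N}\le R^{-N-2N(\beta-1)}$, which is negligible as well. The proposition follows from \eqref{eq:main} and \eqref{eq:mean}.
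\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}
We use the Poincar\'e--Miranda theorem \cite{Mir40}. It states that a continuous map from a closed box in $\R^j$ to $\R^j$ has a zero if each component is nonpositive on one of the two corresponding faces and nonnegative on the other.

\begin{proof}[\bf Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
We choose the constants as in Section~\ref{sec:conv}. The smallness of $\sigma$ defines $s_0$. The function $f$ does not depend on $n$. We split the proof into four parts.

\smallskip\noindent(i) \emph{Finitely many generations.} Fix $n\ge2$, and let $Q_0$ be the box of all parameters $\rho_\nu$ and $z_\nu$. Given a closed set $Q_k$ on which $u_k$ is defined, let $Q_{k+1}$ be its subset where $T_\nu=0$ for all $\nu\in\cN_k$. By Lemma~\ref{lem:tune} and Proposition~\ref{prop:glue}, $u_{k+1}$ is defined on $Q_{k+1}$.

Where it is defined, $T_\nu$ has opposite signs on the faces $\rho_\nu=\rho_k^\pm$. For small $z_0$, Proposition~\ref{prop:force} shows that $(\mathbf c_\nu^n)_i$ has the sign $\mp$ on the face $(z_\nu)_i=\pm z_0$. By the Tietze theorem, we extend each of these functions first to its two faces, keeping the weak signs, and then to $Q_0$. The extensions have a common zero. By induction on $k$, this zero lies in every $Q_k$. At this point we obtain
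\begin{equation}\label{eq:un}
\cA_{\Lambda_n}u_n=f(u_n)+e_n\ \text{ in }\Omega,\qquad e_n=\sum_{\nu\in\cN_n}\mathbf c_\nu^n\cdot Z_\nu,\qquad\|e_n\|\le R_n^{-1},
\end{equation}
and we may assume that $\Lambda_n\to\infty$.

\smallskip\noindent(ii) \emph{Uniform bounds.} We have $u_n>0$ on the support of $e_n$, and $f(t)>0$ for $t<0$. So $u_n$ has no negative minimum, and $u_n\ge0$. The function $f(u_n)+u_n+e_n$ is uniformly bounded, and it vanishes in $\Omega\setminus B_1$. We test \eqref{eq:un} with $(u_n-\vartheta)_+$ and let $\vartheta\downarrow0$. This gives
\[
\iint|u_n(x)-u_n(x')|^pK_{\Lambda_n}(x-x')\dd x\dd x'+\int u_n^2\dd x\le C .
\]
Put $\alpha=\sigma/(p-2)<\frac14$. Since $\delta_j=\eps_j^{1/(p-2)}\lambda_j^\alpha$, estimate \eqref{eq:modulus} gives $|u_n(x)-u_n(x+h)|\le C|h|^\alpha$ for $x\in B_{1/4}$. In $\Omega\setminus\overline{B_{1/8}}$, Lemma~\ref{lem:lip} gives uniform local Lipschitz bounds.

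\smallskip\noindent(iii) \emph{The limit.} Along a subsequence, $u_n\to u$ locally uniformly in $\Omega$, and every centre $x_\nu$ converges. By Fatou's lemma, $u\in W^{s,p}(\R^N)\cap L^2(\R^N)$. Since $\alpha(p-1)>\sigma$, dominated convergence gives $\cA u=f(u)$ at every point of $\Omega$. Since $\sigma<1$, it also gives \eqref{eq:weak}. If $u(x)=0$ for some $x\in\Omega$, then $\cA u(x)<0\le f(0)$, which is impossible. So $u>0$ in $\Omega$.

In the ball, $u\in C(\R^N)$. Indeed, by \cite[Theorem 1.1]{IMS16}, weak solutions with bounded right-hand side and zero exterior values in a bounded $C^{1,1}$ domain are globally H\"older continuous. In $\R^N$, the function $u$ is uniformly continuous and square integrable, so it tends to zero at infinity.

\smallskip\noindent(iv) \emph{Loss of symmetry.} The set $\{u>t_2+\delta_2/2\}$ lies in the union of the disjoint closed balls $\overline{B_\nu}$ with $\nu\in\cN_2$, and it contains their centres. Suppose that $u$ is radial about a point $x_*$. The sphere centred at $x_*$ through $x_\nu$ is connected, so it lies in $\overline{B_\nu}$. Hence $x_*\in\overline{B_\nu}$ for every $\nu\in\cN_2$. There are at least $2N$ such balls, so this is a contradiction.
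\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:C}]
The H\"older estimate and the pointwise equation were proved in (ii) and (iii) above. Let $\nu\in\cN_k$, and let $W(r_*)=\frac12$. By construction,
\[
u(x_\nu)-u(x_\nu+r_*\lambda_ke_1)=\big(\tfrac12+o(1)\big)\delta_k .
\]
If $\alpha'>\alpha$, then $\delta_k\lambda_k^{-\alpha'}=\eps_k^{1/(p-2)}\lambda_k^{\alpha-\alpha'}\to\infty$ as $k\to\infty$. Hence $u\notin C^{0,\alpha'}(B_{1/4})$.
\end{proof}

\appendix
\section{The thin-layer profile}\label{app}
Here we prove Lemma~\ref{lem:profile}. We first fix $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
|\mathfrak a(\kappa)|<\frac16,\qquad\text{where }\ \mathfrak a(\kappa):=\frac{(p-2)\big(\kappa(p-3)-(p-1)\big)}{2(p-1+\kappa)} .
\end{equation}
For $p>3$ we take $\kappa=\frac{p-1}{p-3}$. For $p\le3$ we take $\kappa$ large, since $|\mathfrak a(\infty)|\le\frac18$.

Let $V$ be smooth and radial, with $V=1$ for $r\le1$, $V=0$ for $r\ge1+\theta$, and $V'<0$ in between. The thickness $\theta=\theta(N,p)$ will be chosen small. We put $P:=V+\sigma T$, where $T(\infty)=0$ and
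\[
D_T(r)=\tau_0\chi(r/2)+\tau_\infty\big(1-\chi(r/2)\big)r^{-N-2-\sigma}.
\]
The constants $\tau_0,\tau_\infty>0$ are chosen in Step 2, and they do not depend on $\sigma$.

\step1 We define the nonlinearity. Since $P$ is strictly decreasing, the relation $g_0(P)=\cA P$ defines $g_0$ on $[0,P(0)]$, with $g_0(0)=0$. Differentiation and \eqref{eq:boch} give $g_0'(P)=a_P-b$, with $b=\cT_PD_P/D_P$.

By \eqref{eq:basic}, the functions $a_P$ and $\cT_PD_P$ are $\frac\gamma2$-H\"older continuous. For large $r=|X|$, we split \eqref{eq:boch} at $|Y|=r/2$. In the inner region we expand the kernel. In the outer region we use $P\le Cr^{-N}$ and $D_P\le Cr^{-N-2-\sigma}$. Treating $a_P$ in the same way, we obtain
\[
a_P=O(r^{-\gamma/2}),\qquad r^{N+2+\sigma}\cT_PD_P=\frac{N+\sigma}{2\pi}\int_{\R^{N+2}}J'(P)D_P\dd Y+O(r^{-\gamma/2}).
\]
So $b$ is continuous and positive on $[0,\infty]$. Moreover, $g_0'(P)$ converges at a polynomial rate, and its local H\"older norms grow at most polynomially. Also, $P$ is an affine function of $r^2$ near $0$, and a multiple of $r^{-N-\sigma}$ for $r\ge2$. Hence $g_0'$ is H\"older continuous, with an exponent $\gamma_1(N,p)$. We extend $g_0$ affinely as a $C^1$ function.

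\step2 We let $\sigma\to0$ with $\theta$ fixed. In the rest of the proof, constants do not depend on $\sigma$. The term $\sigma D_T$ contributes $O(\sigma^\gamma)\langle r\rangle^{-N-2-\sigma}$ to $\cT_PD_P$. To see this, note that $\int_{\R^{N+2}}\sigma D_T\le C$, and that $|P(|X|)-P(|Y|)|\le C\sigma\min\{1,|X-Y|\}$ for $|X|,|Y|\ge2$. Therefore
\begin{equation}\label{eq:b}
\frac1b=\frac{\langle r\rangle^{N+2+\sigma}(D_V+\sigma D_T)}{\Theta(r)+o(1)}
\end{equation}
uniformly in $r$. Here $\Theta$ is continuous and positive on $[0,\infty]$, and it depends only on $V$. We choose $\tau_\infty$ and $\tau_0$ so that
\[
\sigma b(\infty)\to|\Sph|/\kappa,\qquad\sigma b(0)\to|\Sph|/(2\kappa).
\]
This proves (i).

Let $\varphi$ be a bounded radial solution of $L\varphi=h-\mu P$, and put $\psi=b\varphi$. Then
\[
\psi=h-\mu P+\cK_P(\psi/b).
\]
Suppose that $\psi$, $h$ and $\mu$ stay bounded as $\sigma\to0$. We split the last term according to \eqref{eq:b}. The part containing $D_V$ is precompact in $C_0(\R^N)$, since $D_V$ has compact support. The part containing $\sigma D_T$ equals
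\[
J'(V)\int_{|y|>2}\varphi K\dd y+o(1)
\]
uniformly. Indeed, the measures $\sigma K(x-y)\dd y$ on $\{|x-y|>1\}$ have mass $|\Sph|$, their mass on any fixed ball tends to zero uniformly in $x$, and $P=O(\sigma)$ outside $B_2$.

So, along a subsequence, $(\psi,h,\mu)$ converges uniformly. The limit satisfies $\psi(\infty)=h$, and hence $\int_{|y|>2}\varphi K\to\kappa h$. Put
\[
\mathsf k_j(r,r'):=r'^{N-1}\int_{\Sph^{N-1}}\frac{\omega_1^j\dd\omega}{|re_1-r'\omega|^N},\qquad\dd\pi_r(r'):=J'(V(r)-V(r'))|V'(r')|\dd r' .
\]
On the layer $[1,1+\theta]$, the limit of $r\cT_PD_P$ is $\int\mathsf k_1\dd\pi_r$. So $\varphi/|P'|$ converges there uniformly to $\xi:=\psi/\int\mathsf k_1\dd\pi_r$. The limit equation is
\begin{equation}\label{eq:limit}
\psi(r)=F(V(r))+\int\mathsf k_0(r,r')\xi(r')\dd\pi_r(r'),\qquad F(t):=h\big(1+\kappa J'(t)\big)-\mu t .
\end{equation}

\step3 We analyse \eqref{eq:limit} for small $\theta$. On the layer it reads
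\begin{equation}\label{eq:layer}
\int\mathsf k_1\,(\xi(r)-\xi(r'))\dd\pi_r=F(V(r))+\int(\mathsf k_0-\mathsf k_1)\,\xi(r')\dd\pi_r .
\end{equation}
There $\mathsf k_1\ge1/(C\theta)$. By Newton's theorem, as $\theta\to0$ we also have, uniformly,
\[
\mathsf k_0-\mathsf k_1\longrightarrow\frac12\int_{\Sph^{N-1}}|e_1-\omega|^{2-N}\dd\omega=\frac{|\Sph|}2 .
\]
We evaluate \eqref{eq:layer} at a maximum point and at a minimum point of $\xi$, and use $t=V(r')$ as the variable of integration. This gives $\operatorname{osc}\xi\le C\theta(\|\xi\|+|h|+|\mu|)$.

Next we integrate \eqref{eq:layer} against $r^{N-1}|V'(r)|\dd r$. The left-hand side vanishes by symmetry, and $\int_0^1\int_0^1J'(t-t')\dd t\dd t'=2/p$. Write $\simeq$ for equality up to an error $o(|h|+|\mu|)$ as $\theta\to0$. We obtain $|\Sph|\,\xi\simeq-p\int_0^1F$. Then \eqref{eq:limit} at $r=0$ gives
\begin{equation}\label{eq:top}
\psi(0)\simeq F(1)+|\Sph|\,\xi\simeq-(p-1+\kappa)h+\frac{p-2}2\mu .
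\end{equation}

We fix $\theta$ small. Then $h=\mu=0$ implies $\xi=0$, and so $\psi=0$. By the compactness in Step 2, it follows that $\|b\varphi\|\le C(|h|+|\mu|)$ for all small $\sigma$. In particular, $L$ is injective on bounded radial functions. It is invertible there, because $\cK_P$ is compact. Taking $h=1$ and $\mu=0$ in \eqref{eq:top} completes the proof of (ii).

\step4 Let $\varphi$ be as in (iii), so that $\mu=1$ and $\psi(0)=0$. By \eqref{eq:top}, $h$ stays bounded as $\sigma\to0$. In the limit,
\[
h\simeq\frac{p-2}{2(p-1+\kappa)},\qquad|\Sph|\,\xi\simeq-F(1).
\]
We split $\int J''(P(0)-P)\varphi K$ into three parts.

In $B_1$ we have $D_P=\sigma\tau_0$ and $|\varphi|\le C\sigma|\psi|$. The number $S=\sup_{B_1}|\psi|/|x|^2$ is finite by assumption. Lemma~\ref{lem:flat} with $\rho=1$ gives $S\le C\sigma S+C$. Hence $|\varphi|\le C\sigma|x|^2$ in $B_1$, and this part is $O(\sigma^{p-2})$.

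On the layer we use $t=P(0)-P$ as the variable of integration, and recall that $J''$ is integrable near $0$. This part tends to
\[
|\Sph|\int_1^{1+\theta}J''(1-V)\,\xi\,|V'|\,\frac{{\rm d}r}r\simeq-(p-1)F(1).
\]
Outside $B_{1+\theta}$, the integral tends to $J''(1)\kappa h=(p-1)(p-2)\kappa h$. Altogether, every limit of $1-\int J''(P(0)-P)\varphi K$ as $\sigma\to0$ is
\[
\simeq1+(p-1)\big(F(1)-(p-2)\kappa h\big)=1+(p-1)\big((1+\kappa)h-1\big)\simeq\mathfrak a(\kappa).
\]
By \eqref{eq:kappa}, assertion (iii) holds if we take first $\theta$ and then $\sigma$ small. This proves Lemma~\ref{lem:profile}.\qed

\end{document}
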